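# An elementary proof of the linear independence of Sturmian numbers over an algebraic base

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luca, Ouaknine and Worrell used the $p$-adic Subspace Theorem to show that Sturmian numbers over an algebraic base are transcendental, and to decide when such numbers of a common slope are linearly independent over $\overline{\mathbb Q}$. We give a short, self-contained proof of their theorem in full generality. Its only Diophantine inputs are Dirichlet's approximation theorem and the fact that a nonzero algebraic integer has norm of absolute value at least 1.

## 1. Introduction

Let $\theta\in(0,1)$ be irrational, and let $\beta$ be a complex algebraic number with $|\beta|>1$. The *$\theta$-coding* of $x\in\mathbb R$ is the Sturmian sequence with $u_n(x)=1$ if $\{n\theta+x\}<\theta$ and $u_n(x)=0$ otherwise. Put
$$S(x)=\sum_{n\ge0}u_n(x)\beta^{-n}.$$
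The main result of [9] (Theorem 6 there) is the following.

**Theorem.** *If $x_1,\dots,x_k\in\mathbb R$ satisfy $x_i-x_j\notin\mathbb Z\theta+\mathbb Z$ for $i\ne j$, then $1,S(x_1),\dots,S(x_k)$ are linearly independent over $\overline{\mathbb Q}$.*

**Previous work.** Two methods have been used.

The first rests on theorems of Thue–Siegel–Roth type. For integer $\beta$, Ferenczi and Mauduit [4] proved the case $k=1$ with Ridout's theorem. Bugeaud, Kim, Laurent and Nogueira [1] treated two numbers in an integer base, one of them characteristic. The full theorem is due to Luca, Ouaknine and Worrell [9]; see also [8] and their paper with Kebis and Scoones [5]. The proof in [9] combines the $p$-adic Subspace Theorem over number fields, Lenstra's gap principle for lacunary polynomials, and a combinatorial "stuttering" condition. The later criteria in [10] and in Nguyen's work [12] also rest on the Subspace Theorem.

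The second is Mahler's method. Mahler [7] proved that $S(0)$ is transcendental for quadratic $\theta$, and Loxton and van der Poorten [6] did so for all irrational $\theta$. Bugeaud and Laurent [2] obtained the whole case $k=1$. They use Ostrowski numeration, a chain of functional equations, a general transcendence theorem of Loxton and van der Poorten, and a separate argument for unbounded partial quotients.

**What is new.** To my knowledge, every previous proof of the full theorem uses the Subspace Theorem. The proof below uses neither that theorem, nor Roth's theorem, nor any transcendence criterion. It needs no $p$-adic places, combinatorics on words, continued fractions or chains of functional equations, and it treats all $\theta$ and all $k$ at once. It consists of a count of linear equations, Parseval's identity, and Liouville's inequality, which we prove in the form needed. The auxiliary stuttering criterion of [9], which also applies to other sequences, is bypassed rather than reproved.

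**Idea and credits.** A linear relation gives, for each good approximation $p/q$, a sparse non-rational power series $E$ with an algebraic value at a fixed point. This differencing step comes from [9, 10]. As in Mahler's method, we construct a polynomial expression in $E$ that vanishes to high order. Liouville's inequality forces this order to be so high that $E$ behaves like an algebraic function. A version of Fatou's argument [3] on algebraic power series with integer coefficients then shows that a polynomial multiple of $E$ has a very long gap. Liouville's inequality forbids such a gap.

## 2. Setup

Let $\Phi(x)=\sum_{m\ge0}\lfloor m\theta+x\rfloor\beta^{-m}$. Since $u_n(x)=\lfloor n\theta+x\rfloor-\lfloor (n-1)\theta+x\rfloor$, we have
$$S(x)=(1-\beta^{-1})\Phi(x)-\lfloor x-\theta\rfloor .$$
Suppose the theorem is false. After discarding some of the $x_i$, we have $k\ge1$ and nonzero algebraic numbers $c_1,\dots,c_k$ such that
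$$\alpha=\sum_{i=1}^k c_i\Phi(x_i)\quad\text{is algebraic.}$$

We first remove from each $x_i$ its component along $\theta$. As $\theta$ is irrational, the $\mathbb Q$-span of $1,\theta,x_1,\dots,x_k$ carries a $\mathbb Q$-linear form $\rho$ with $\rho(1)=0$ and $\rho(\theta)>0$. Scale it so that $b=\rho(\theta)$ and all $r_i=\rho(x_i)$ are integers. Since $\Phi(x+\theta)=\beta(\Phi(x)-\lfloor x\rfloor)$, we may add multiples of $\theta$ to the $x_i$, adjusting $c_i$ and $\alpha$, and so assume $r_i\ge0$. Put
$$\eta=\theta/b,\qquad y_i=x_i-r_i\eta .$$
Then $\rho(\eta)=1$, $\rho(y_i)=0$, and
$$n\eta+y_i=m\theta+x_i\qquad\text{when } n=bm+r_i. \tag{1}$$
Choose $z$ with $z^b=\beta^{-1}$, so that $0<|z|<1$. Let $K$ be the number field $\mathbb Q(z,\alpha,c_1,\dots,c_k)$.

**Conventions.** By Dirichlet's theorem there are reduced fractions $p/q$ with $|q\eta-p|<1/q$ and $q$ arbitrarily large. We let $q$ tend to infinity through any infinite set of such denominators. *Fixed* means independent of $q$. Implied constants are fixed, and every assertion is made for $q$ large enough in terms of the fixed quantities in it.

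We write $\|\cdot\|$ for the distance to the nearest integer. For a power series $f=\sum f_nT^n$, its *terms* are its nonzero monomials, its *support* is the set of their degrees, and its *order* is the least such degree ($\infty$ if $f=0$).

## 3. Three lemmas

All our series will be supported in the following sets. For integers $L\ge1$ put
$$Y_L=\Big\{\sum_i a_iy_i \bmod 1:\ a_i\in\{0,\dots,L\}\Big\},$$
$$B_L=\{n\in\mathbb Z_{\ge0}:\ \|n\eta+y\|\le bL/q\ \text{ for some }y\in Y_L\}.$$
Clearly $B_L\subseteq B_{L+1}$ and $B_L+B_{L'}\subseteq B_{L+L'}$. Also $|Y_{2L}|\le2^k|Y_L|$, because $Y_{2L}$ is covered by $2^k$ translates of $Y_L$.

**Lemma 1.** *Fix $L\ge2$.*

*(a) Any $q$ consecutive nonnegative integers include at least $bL|Y_L|$ and at most $4bL|Y_L|$ elements of $B_L$.*

*(b) The least distance between distinct elements of $B_L$ tends to infinity with $q$.*

*Proof.* (a) For $0\le j<q$, the point $(n_0+j)\eta$ is within $1/q$ of $n_0\eta+jp/q$, and the latter points are equally spaced modulo 1. So a closed arc of length $2bL/q$ contains between $2bL-2\ge bL$ and $2bL+3\le4bL$ of the former points. For large $q$, the $|Y_L|$ arcs defining $B_L$ are disjoint.

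(b) Fix an integer $h\ge1$. If $n,n+h\in B_L$, then $\|h\eta+\sum a_iy_i\|\le2bL/q$ for some integers $a_i$ with $|a_i|\le L$. None of the finitely many numbers $h\eta+\sum a_iy_i$ is an integer, since $\rho$ sends them to $h$ and sends integers to $0$. So this is impossible for large $q$. ∎

Next we compare our sequences with their shifts by $q$. Put $\delta=q\theta-bp$, so that $0<|\delta|<b/q$, and define
$$e_i(m)=\lfloor m\theta+x_i+\delta\rfloor-\lfloor m\theta+x_i\rfloor,\qquad 
E(T)=\sum_{i=1}^k c_iz^{-r_i}\sum_{m\ge0}e_i(m)\,T^{bm+r_i}.$$

**Lemma 2.**

*(a) $E$ is supported in $B_1$, and its coefficients lie in a fixed finite subset of $K$.*

*(b) If $A$ is a nonzero polynomial, then $AE$ has infinitely many terms.*

*(c) We have $E(z)\in K$. There is a fixed integer $\Delta\ge2$ such that $\Delta z$ and $\Delta^qE(z)$ are algebraic integers, and all conjugates of $z$ and of $E(z)$ have modulus at most $\Delta$ and $\Delta^q$ respectively.*

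*Proof.* (a) We have $e_i(m)\in\{0,\pm1\}$. If $e_i(m)\ne0$, then $\|m\theta+x_i\|\le|\delta|$. By (1), the degree $n=bm+r_i$ then satisfies $\|n\eta+y_i\|\le b/q$, so $n\in B_1$.

If the same $n$ arises in this way from indices $i$ and $j$, then $\|y_i-y_j\|\le2b/q$. For large $q$ this forces $y_i-y_j\in\mathbb Z$. Then (1) gives $x_i-x_j\in\mathbb Z\theta+\mathbb Z$, so $i=j$. Hence there is no cancellation, and each nonzero coefficient is one of the numbers $\pm c_iz^{-r_i}$.

(b) The multiples of $\theta$ are dense modulo 1, so $e_1(m)\ne0$ infinitely often, and $E$ has infinite support. Suppose $AE$ is a polynomial. Then the coefficients of $E$ eventually satisfy a linear recurrence. They take finitely many values, so they are eventually periodic. Thus $B_1$ contains an infinite arithmetic progression. This is impossible: $n\eta$ is dense modulo 1 along any such progression, whereas the closed arcs defining $B_1$ have total length $O(1/q)$.

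(c) Since $e_i(m)=\lfloor(m+q)\theta+x_i\rfloor-\lfloor m\theta+x_i\rfloor-bp$, we have
$$E(z)=\sum_{i,m}c_ie_i(m)\beta^{-m}
=(\beta^q-1)\alpha-\sum_ic_i\Big(\sum_{m=0}^{q-1}\lfloor m\theta+x_i\rfloor\beta^{q-m}+bp\,\frac{\beta}{\beta-1}\Big).$$
This is a polynomial of degree at most $q+1$ in the fixed elements $\alpha$, $\beta$, $\beta/(\beta-1)$, $c_1,\dots,c_k$ of $K$. Its coefficients are integers whose absolute values sum to $O(q^2)$. The claim follows. ∎

Fix an integer $C\ge2$ such that
$$|z|^C\Delta^{4[K:\mathbb Q]}<1. \tag{2}$$

**Lemma 3 (Liouville's inequality).** *Fix integers $t,L\ge2$. Let $P(T,X)$ be a polynomial, depending on $q$, of degree at most $tq$ in $T$ and at most $t$ in $X$, with coefficients in a fixed finite subset of $K$. Suppose that $f=P(T,E(T))$ is supported in $B_L$, has finite order $\nu$, and satisfies*
$$|f_\nu|\gg1,\qquad |f_{\nu+n}|\ll(1+n)^L\quad(n\ge0). \tag{3}$$
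*Then $\nu<Ctq$ for large $q$.*

*Proof.* By Lemma 1(b), the first term of $f$ is followed by a gap whose length tends to infinity. So (3) gives
$$f(z)=z^\nu\big(f_\nu+o(1)\big),\qquad\text{and hence}\qquad 0<|f(z)|\ll|z|^\nu .$$
Let $D$ be a fixed common denominator for the coefficients of $P$. By Lemma 2(c),
$$\gamma=D\Delta^{2tq}f(z)=D\Delta^{2tq}P(z,E(z))$$
is a nonzero algebraic integer of $K$, and its conjugates are $O(q\Delta^{4tq})$. Also $|\gamma|\ll\Delta^{2tq}|z|^\nu$. Therefore
$$1\le|\mathrm{Norm}_{K/\mathbb Q}(\gamma)|\ll|z|^\nu\big(q\Delta^{4tq}\big)^{[K:\mathbb Q]}.$$
If $\nu\ge Ctq$ held for infinitely many $q$, the right side would tend to $0$ along them, by (2). ∎

## 4. Proof of the theorem

Put $N=2^{k+3}C$.

**Step 1.** *There are polynomials $A_0,\dots,A_N$, not all zero, supported in $B_N\cap[0,Nq)$ and with coefficients in a fixed finite subset of $K$, such that*
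$$R=A_0+A_1E+\dots+A_NE^N$$
*has order $\nu\ge CNq$.*

Treat the coefficients of the $A_j$ as unknowns. By Lemma 1(a) there are at least $(N+1)\cdot bN^2|Y_N|$ of them. Since $R$ is supported in $B_{2N}$, the number of homogeneous linear equations to be satisfied is
$$|B_{2N}\cap[0,CNq)|\le CN\cdot8bN|Y_{2N}|\le N\cdot bN^2|Y_N|.$$
So there is a nonzero solution over $K$.

By Lemma 1(a) again, the matrix of this system has bounded size. Its nonzero entries are coefficients of $1,E,\dots,E^N$ in degrees below $CNq$. In this range $E$ has $O(1)$ terms, with coefficients in a fixed finite set. Hence only finitely many matrices occur as $q$ varies, and we choose one nonzero solution for each. This completes Step 1.

The $A_j$ have $O(1)$ terms, and $E$ has $O(1+n/q)$ terms of degree at most $n$. Expanding the products shows that
$$R_n\text{ is a sum of }O\big((1+n/q)^N\big)\text{ numbers from a fixed finite set.} \tag{4}$$

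**Step 2.** *In fact $\nu/q\to\infty$.* (We allow $\nu=\infty$.)

Otherwise $\nu=O(q)$ along an infinite set of $q$. Along this set, (4) shows that the nonzero number $R_\nu$ lies in a fixed finite set and that $|R_{\nu+n}|\ll(1+n)^N$. Lemma 3, with $t=N$ and $L=2N$, gives $\nu<CNq$. This contradicts Step 1 and completes Step 2.

Let $d$ be the largest index with $A_d\ne0$. Then $d\ge1$, since a nonzero $A_0$ has order less than $Nq$. Put
$$H=A_dE .$$
This series is supported in $B_{2N}$. As $A_d$ has $O(1)$ terms, all coefficients of $H$ lie in a fixed finite subset of $K$. In particular, the nonzero ones have modulus at least a fixed $\mu>0$.

**Step 3.** *There is a fixed integer $J$ such that, for every fixed $t\ge1$ and all large $q$, the series $H$ has at most $J$ terms of degree below $tq$.*

Choose a fixed $M$ such that $\sum_j|A_j(T)|\le M$ for $|T|\le1$. Consider the circle $|T|=2^{-1/(tq)}$. Group the terms of $R$ into blocks of $q$ consecutive degrees. By (4), Lemma 1(a) and Step 2, uniformly on this circle,
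$$|R(T)|\ll\sum_{\ell\ge\lfloor\nu/q\rfloor}(1+\ell)^N2^{-\ell/t}\longrightarrow0 .$$
So $|R|\le1$ on the circle for large $q$. At points of the circle where $|E|\le1$, we have $|H|\le M$. At the other points,
$$|H|=|E|^{1-d}\,\Big|R-\sum_{j<d}A_jE^j\Big|\le1+M .$$
Parseval's identity now gives
$$\frac14\sum_{n<tq}|H_n|^2\le\sum_{n\ge0}|H_n|^2\,2^{-2n/(tq)}\le(1+M)^2 .$$
So we may take $J=\lfloor4(1+M)^2/\mu^2\rfloor$, which does not depend on $t$.

**Step 4.** *For every fixed integer $t\ge N$ and all large $q$, the series $H$ has a term with degree in $[tq,Ctq)$.*

Consider the tail
$$f=A_dE-\sum_{n<tq}H_nT^n .$$
It is nonzero by Lemma 2(b), and it has the form $P(T,E)$ required in Lemma 3. It is supported in $B_{2N}$, and (3) holds because its coefficients lie in a fixed finite set. So its order is less than $Ctq$, as claimed.

**Conclusion.** Apply Step 4 with $t=N,CN,\dots,C^JN$. For large $q$, this gives $J+1$ distinct terms of $H$ of degree below $C^{J+1}Nq$. That contradicts Step 3 with $t=C^{J+1}N$, and proves the theorem. ∎

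## 5. Arbitrary Sturmian words

For completeness we deduce the characterisation announced in [9]. Two sequences $v,w$ have a *common tail* if there are $a,a'\ge0$ with $v_{n+a}=w_{n+a'}$ for all $n\ge0$.

**Corollary.** *Let $w^{(1)},\dots,w^{(k)}\in\{0,1\}^{\mathbb N}$ be Sturmian words of slope $\theta$, and let $s_i=\sum_{n\ge0}w^{(i)}_n\beta^{-n}$. Then $1,s_1,\dots,s_k$ are linearly independent over $\overline{\mathbb Q}$ if and only if no two of the words have a common tail. In particular, each $s_i$ is transcendental.*

*Proof.* By Morse and Hedlund [11], each $w^{(i)}$ differs in at most two places from the $\theta$-coding of some $x_i$. So $s_i-S(x_i)$ is algebraic. If $x_i-x_j\in\mathbb Z\theta+\mathbb Z$, then $w^{(i)}$ and $w^{(j)}$ have a common tail. Hence the theorem applies whenever no two words have a common tail. Conversely, a common tail gives a relation $\beta^as_i-\beta^{a'}s_j\in\mathbb Q(\beta)$. ∎

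Replacing the digits $0,1$ by two distinct algebraic numbers changes $s_i$ by an invertible affine map over $\overline{\mathbb Q}$. So the corollary holds over every binary algebraic alphabet.
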